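\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\TB}{\mathcal{B}}
\newcommand{\TP}{\mathcal{TP}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Nash Social Welfare\\ Guarantees of Trading Post}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Trading Post mechanism, agents spread fixed budgets over divisible goods, and each good is shared in proportion to the bids on it. Br\^anzei, Gkatzelis and Mehta proved that its equilibria approximate the optimal Nash social welfare within a factor of $2$ for concave valuations and, with a small entrance fee, within $1+\epsilon$ for Leontief valuations. Their theorem also covers the proportionality, purity and existence of equilibria.

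We give a short proof of this theorem. Both approximation factors and proportionality follow from one explicit deviation: bid in proportion to the cost of a target bundle. Purity follows from one algebraic identity, and existence from the classical theorem on continuous games. The proof uses no market equilibria, convex duality, Hessians, or existence theorems for discontinuous games. As a by-product, the same deviation gives the exact price of anarchy for linear and for concave valuations, which is $1.512\ldots$
\end{abstract}

\section{Introduction}

A rule for dividing resources has to weigh efficiency against fairness. A standard way to do so is to maximize the \emph{Nash social welfare} (NSW), the geometric mean of the agents' utilities~\cite{Nash}. When the utilities are private, the designer cannot compute this optimum, and looks instead for a game whose equilibria come close to it.

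Br\^anzei, Gkatzelis and Mehta~\cite{BGM} showed that the \emph{Trading Post} mechanism of Shapley and Shubik~\cite{SS} is such a game. The mechanism takes one line to describe, but its analysis uses different tools for each guarantee. This leads to our question:
\begin{quote}
\emph{Can the guarantees of Trading Post be read directly from its allocation rule?}
\end{quote}

\subsection{Our Results}

We give such a proof of the main theorem of~\cite{BGM}, which is its theorem on Trading Post.

\medskip
\noindent\textsc{Theorem} (informal). \emph{For concave valuations, every pure Nash equilibrium of Trading Post is proportional and has at least half of the optimal NSW. For Leontief valuations and a small entrance fee, the factor improves to $1+\epsilon$. Pure equilibria exist in that setting, and without a fee for CES valuations. If the valuations are strictly increasing or Leontief, every equilibrium is pure.}
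\medskip

The formal statements are Theorems~\ref{thm:concave}, \ref{thm:leontief}, \ref{thm:exist}, \ref{thm:pure} and~\ref{thm:fair}. The proof is shorter than the original in four ways.\footnote{All comparisons are with the arXiv text of the conference version of~\cite{BGM}. Its purity claim and one of its fee thresholds are worded more broadly than is true; Section~\ref{sec:disc} gives counterexamples. Its results on the Fisher market mechanism form a separate theorem, which we do not revisit.}

\begin{itemize}
\item \emph{Leontief valuations.} The original describes the structure of equilibrium bids, shows that they form an approximate market equilibrium, and then applies strong duality for the Eisenberg--Gale program. One deviation and a comparison of two cases replace all three steps.
\item \emph{The factor $2$ and proportionality.} The original defines its deviation through an optimization problem and needs every good to be contested. It then builds two more deviations for proportionality. Here one closed-form bid gives one inequality, valid for every bundle. The optimal bundles give the factor $2$, and the bundle of all goods gives proportionality. Neither competition nor strict monotonicity is needed.
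\item \emph{Purity.} One identity replaces three separate arguments, for linear, Leontief and concave valuations. No differentiability is needed.
\item \emph{Existence.} The continuous game that settles the Leontief case also settles the CES case, by a limit. Reny's theorem is not needed.
\end{itemize}

Appendix~\ref{app} is not part of this proof. It shows that a small step toward the same bid determines the price of anarchy exactly, closing the gap between $e^{1/e}$ and $2$ left in~\cite{BGM}.

\subsection{Related Work}

The closest work is~\cite{BGM}, and we keep the last step of its proof of the factor $2$: sum over the players and apply the AM--GM inequality.

The bid in Lemma~\ref{lem:concave} comes from the study of proportional allocation with real payments. Caragiannis and Voudouris~\cite{CV} let a player bid a multiple of its target share times the opposing bids. Christodoulou, Sgouritsa and Tang~\cite{CST} use such bids for several goods, with the same loss of $1+t$ as below. These papers bound utilitarian and effective welfare. What we add is to scale the bid to each player's budget, and to observe that for Leontief valuations the loss disappears when full prices replace the opposing bids.

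Obtaining an equilibrium as a limit of equilibria of continuous games is a standard device. It was used for this mechanism by Feldman, Lai and Zhang~\cite{FLZ} and by Zhang~\cite{Zhang}. The restricted game that we start from is the one that \cite{BGM} uses for Leontief valuations.

In later work, Plaut~\cite{Plaut} implements the optimum exactly for bandwidth allocation by modifying the mechanism, and Aggarwal et al.~\cite{AMPW} obtain the factor $2$ when bidders represent groups of additive agents. Garg, Tao and V\'egh~\cite{GTV} prove the tight factor $e^{1/e}$ for price-taking agents with concave valuations. Appendix~\ref{app} is a strategic counterpart of their result. Its quadratic estimate is of the kind behind the $3/4$ bound of Johari and Tsitsiklis~\cite{JT}.

\section{Preliminaries}

There are $n\ge2$ players and $m$ divisible goods, each in unit supply. Player $i$ has a budget $B_i\ge1$ and a concave, non-decreasing valuation $u_i:[0,1]^m\to\mathbb R_+$. Since $u_i(0)\ge0$, concavity gives
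\begin{equation}\label{eq:scale}
u_i(\theta y)\ge\theta\,u_i(y)\qquad(0\le\theta\le1).
\end{equation}
Let $\TB=\sum_iB_i$, and let $\one$ be the bundle of all goods. An allocation is a list of bundles with $\sum_iy_i\le\one$, and
\[
\NSW(y_1,\dots,y_n)=\prod_i u_i(y_i)^{B_i/\TB}.
\]
The \emph{price of anarchy} is the supremum of the ratio between the optimal NSW and the NSW of a pure Nash equilibrium.

\medskip
\noindent\textbf{Valuation Functions.} Let $v_{ij}\ge0$ be coefficients such that $D_i=\{j:v_{ij}>0\}$ is nonempty. The \emph{Leontief} valuation is $\min_{j\in D_i}x_{ij}/v_{ij}$. The \emph{CES} valuation with parameter $\rho\in(-\infty,1]$ is $(\sum_{j\in D_i}v_{ij}x_{ij}^\rho)^{1/\rho}$, extended continuously to the boundary. It is linear for $\rho=1$, and for $\rho=0$ it is read as a weighted geometric mean. Wherever a CES valuation is positive, it increases strictly with each good of $D_i$. As in~\cite{BGM}, \emph{perfect competition} means that each good lies in at least two of the sets $D_i$.

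\section{The Trading Post Mechanism}

A strategy of player $i$ is a vector of non-negative bids with sum $B_i$. In the game $\TP(\Delta)$ with entrance fee $\Delta$, bids below $\Delta$ are void. The price $p_j$ is the sum of the valid bids on good $j$, so $\sum_jp_j\le\TB$. Each good is shared in proportion to the valid bids on it, and a good of price zero goes to nobody. We assume $0\le\Delta<1/m$ and put
\[
B_i'=B_i-(m-1)\Delta,\qquad \gamma=\frac1{1-(m-1)\Delta}\ \ge\ \frac{B_i}{B_i'}.
\]
In the plain mechanism $\TP(0)$ we have $B_i'=B_i$ and $\gamma=1$.

When discussing one player we drop its index. We write $b$ for its valid bids, $q=p-b$ for the total valid bids of the others, and
\[
s_j(c)=\frac{c_j}{c_j+q_j}\qquad(\text{with }0/0=0).
\]
The map $s$ is non-decreasing, and the player's bundle is $x=s(b)$. At a pure equilibrium,
\begin{equation}\label{eq:ne}
u(s(c))\le u(x)\qquad\text{for all } c\ge0 \text{ with }\textstyle\sum_jc_j\le B'.
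\end{equation}
To see this, raise every entry of $c$ to at least $\Delta$. Either at most $m-1$ entries change, or the new sum is $m\Delta<1$. In both cases the sum is at most $B$, so $c$ is dominated by a strategy with no void bids.

\subsection{Trading Post: Concave Valuations}

\begin{theorem}\label{thm:concave}
For concave valuations, the price of anarchy of $\TP(\Delta)$ is at most $1+\gamma$. In particular, that of $\TP(0)$ is at most $2$.
\end{theorem}

We bound the value of an arbitrary bundle in terms of its cost.

\begin{lemma}\label{lem:concave}
At a pure equilibrium, $u(y)\le\bigl(1+\frac{q\cdot y}{B'}\bigr)\,u(x)$ for every player and every bundle $y$.
\end{lemma}

\begin{proof}
Let $t>q\cdot y/B'$ and $c_j=q_jy_j/t+\eta$, where $\eta>0$ is so small that $\sum_jc_j\le B'$. Then
\[
s_j(c)\ge\frac{y_j}{y_j+t}\ge\frac{y_j}{1+t}
\]
for every $j$ (if $q_j=0$, the share is $1$). By \eqref{eq:ne} and \eqref{eq:scale}, $u(x)\ge u(y)/(1+t)$. Let $t\downarrow q\cdot y/B'$.
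\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Every allocation $(y_i)$ satisfies
\begin{equation}\label{eq:sum}
\sum_i\frac{B_i}{\TB}\cdot\frac{p\cdot y_i}{B_i'}\ \le\ \frac{\gamma}{\TB}\,\sum_i p\cdot y_i\ \le\ \gamma.
\end{equation}
By the lemma, the bound $q\le p$, and the weighted AM--GM inequality,
\[
\NSW(y)\le\NSW(x)\prod_i\Bigl(1+\frac{p\cdot y_i}{B_i'}\Bigr)^{B_i/\TB}\le(1+\gamma)\,\NSW(x).\qedhere
\]
\end{proof}

\subsection{Trading Post: Perfect Complements}\label{sec:leontief}

\begin{theorem}\label{thm:leontief}
For Leontief valuations with perfect competition, the price of anarchy of $\TP(\Delta)$ is at most $\gamma$. In particular, for every $\epsilon>0$ it is at most $1+\epsilon$ when $\Delta\le\epsilon/m^2$.
\end{theorem}

A Leontief player gets positive utility by bidding uniformly, whatever the others do. So each of its best responses has a positive valid bid on every good of $D$. Under perfect competition, every player in an equilibrium therefore faces $q_j>0$ for all $j$ (almost surely, if the equilibrium is mixed). This lets us remove the additive $1$ from Lemma~\ref{lem:concave}.

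\begin{lemma}\label{lem:leontief}
At a pure equilibrium of such a game, $u(y)\le\frac{p\cdot y}{B'}\,u(x)$ for every player and every bundle $y$.
\end{lemma}

\begin{proof}
Otherwise $u(y)>t\,u(x)$ for some $t>p\cdot y/B'$. Let $c_j=p_jy_j/t$, so that $\sum_jc_j\le B'$. For $j\in D$,
\[
\begin{array}{ll}
\text{if } c_j\le b_j, &\text{then } s_j(c)\ge c_j/p_j=y_j/t\ge v_j\,u(y)/t>v_j\,u(x);\\[3pt]
\text{if } c_j> b_j, &\text{then } s_j(c)>x_j\ge v_j\,u(x),\text{ because } q_j>0.
\end{array}
\]
Hence $u(s(c))>u(x)$, contradicting \eqref{eq:ne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leontief}]
The lemma, AM--GM and \eqref{eq:sum} give $\NSW(y)\le\gamma\,\NSW(x)$ for every allocation $(y_i)$. Since $\Delta<1/m$, we have $\gamma\le m$, and so $\gamma=1+\gamma(m-1)\Delta\le1+m^2\Delta$.
\end{proof}

\subsection{Trading Post: Existence of Equilibria}

\begin{theorem}\label{thm:exist}
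A pure equilibrium exists in $\TP(\Delta)$ for Leontief valuations and $\Delta>0$, and in $\TP(0)$ for CES valuations with perfect competition.
\end{theorem}

We use the theorem of Debreu, Fan and Glicksberg~\cite{Debreu,Fan,Glicksberg}: a game with finitely many players has a pure equilibrium if the strategy sets are nonempty compact convex subsets of Euclidean space, and each payoff is continuous in the profile and quasi-concave in the player's own strategy.

\begin{proof}
For $0<\delta<1/m$, restrict each player $i$ to bid at least $\delta$ on every good of $D_i$ and zero elsewhere. The payoffs are then continuous, and concave in the player's own bids. So the restricted game has an equilibrium.

For Leontief valuations take $\delta=\Delta$. An excluded strategy either earns zero, or becomes an allowed one, at no loss, when its bids outside $D_i$ are moved into $D_i$. So we have an equilibrium of $\TP(\Delta)$.\footnote{This also works for $\Delta\ge1/m$. A player with $B_i<|D_i|\Delta$ always earns zero, so we fix its strategy arbitrarily.}

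For CES valuations, let $\delta\to0$ along a sequence on which the equilibrium bids and bundles converge, say to $(b_i)$ and $(x_i)$. Define $p$, $q$ and $s$ from the limit bids, so that $x_{ij}=b_{ij}/p_j$ when $p_j>0$. A strategy $c$ with support exactly $D_i$ is allowed for all small $\delta$, so by continuity
\begin{equation}\label{eq:limit}
0<u_i(s(c))\le u_i(x_i).
\end{equation}
Suppose $p_j=0$. By perfect competition, some player $i$ has $j\in D_i$ and $x_{ij}\le1/2$. Let $c\to b_i$ in \eqref{eq:limit}. For $k\in D_i$, the share $s_k(c)$ tends to $x_{ik}$ if $p_k>0$, and equals $1$ if $p_k=0$. The limit bundle is thus strictly better than $x_i$, contradicting \eqref{eq:limit}.

So all prices are positive, and $(x_i)$ is the outcome of $(b_i)$. Given any deviation of player $i$, move its bids outside $D_i$ into $D_i$, and then mix in the uniform bid on $D_i$ with weight $\theta>0$. This keeps a fraction $1-\theta$ of every share in $D_i$, and \eqref{eq:limit} applies to the result. Letting $\theta\to0$ shows that the deviation earns at most $u_i(x_i)$.
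\end{proof}

\subsection{Trading Post: Beyond Pure Nash Equilibria}

\begin{theorem}\label{thm:pure}
In a mixed Nash equilibrium of $\TP(0)$ with concave valuations, every player whose expected utility is below $u_i(\one)$ plays a pure strategy. In particular, all equilibria are pure if the valuations are strictly increasing. All equilibria of $\TP(\Delta)$ are pure for Leontief valuations with perfect competition.
\end{theorem}

The reason is that two different strategies can be averaged at a discount. Fix a player and mixed strategies for the others, so that $q$ is random. Call a vector $c\ge 0$ \emph{admissible} if $c_j\ge\Delta$ for every good on which $u$ depends. An admissible strategy earns $U(c)=\E\,u(s(c))$.

\begin{lemma}\label{lem:unique}
If the player's optimal payoff $V$ is below $u(\one)$, it has at most one admissible best response.
\end{lemma}

\begin{proof}
Suppose $\mu+d$ and $\mu-d$ are two of them, with $d\ne0$, and let $c_j=\mu_j-d_j^2/\TB$. Since $|d_j|\le\TB/2$, we have $c_j\ge\mu_j-|d_j|/2$. So $c$ is admissible, and $c_j>0$ whenever $\mu_j>0$. If $q_j>0$, put $A=\mu_j+q_j\le\TB$. Then
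\[
\frac12\Bigl(\frac{q_j}{A+d_j}+\frac{q_j}{A-d_j}\Bigr)=\frac{q_j}{A-d_j^2/A}\ \ge\ \frac{q_j}{c_j+q_j},
\]
which says that $s_j(c)\ge\frac12\bigl(s_j(\mu+d)+s_j(\mu-d)\bigr)$. This also holds if $q_j=0$, as then $s_j(c)=1$ or $\mu_j=0$. By concavity and monotonicity, $U(c)\ge V$.

But $c$ leaves money unspent, so $c+\eta\one$ is an admissible strategy for some $\eta>0$. As $c_j+q_j\le\TB$, adding $\eta$ shrinks each missing share $1-s_j$ to at most $\lambda=\TB/(\TB+\eta)$ times its size. Thus $s(c+\eta\one)\ge\lambda s(c)+(1-\lambda)\one$, and
\[
U(c+\eta\one)\ge\lambda V+(1-\lambda)\,u(\one)>V,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Equilibrium strategies are concentrated on best responses. For $\Delta=0$ every strategy is admissible, so the lemma gives the first claim. In that game $q\ne0$, so $x\neq\one$, and a strictly increasing valuation has $V<u(\one)$. In the Leontief case we saw in Section~\ref{sec:leontief} that best responses are admissible and that all $q_j$ are almost surely positive. So all $x_j<1$, and again $V<u(\one)$.
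\end{proof}

\section{Fairness Guarantees}

\begin{theorem}\label{thm:fair}
For concave valuations, every pure equilibrium of $\TP(\Delta)$ satisfies
\[
u_i(x_i)\ge\frac{B_i}{\TB}\Bigl(1-\frac{(m-1)\Delta}{B_i}\Bigr)u_i(\one)\qquad\text{for all } i.
\]
In particular, the pure equilibria of $\TP(0)$ are proportional: $u_i(x_i)\ge(B_i/\TB)\,u_i(\one)$.
\end{theorem}

\begin{proof}
Take $y=\one$ in Lemma~\ref{lem:concave} and use $B'+q\cdot\one\le\TB$.
\end{proof}

This completes the proof of the main theorem.

\section{Discussion}\label{sec:disc}

Our statements differ from the wording of~\cite{BGM} in two places, and in both the broader wording is false.

First, \cite{BGM} announces purity for all concave valuations, and in particular for all linear ones, while its proof for concave valuations assumes that they are strictly increasing. The exception in Theorem~\ref{thm:pure} cannot be removed.

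\begin{example}
Take unit budgets and linear valuations $v_1=(1,0)$ and $v_2=v_3=(1,10)$, so perfect competition holds. Players $2$ and $3$ bid $(0,1)$, and player $1$ randomizes between $(1,0)$ and $(\frac12,\frac12)$. Player $1$ always receives all of good $1$. For each other player, the marginal value of money is at most $2$ on good $1$ and at least $2.4$ on good $2$. Their payoffs are concave, so this is an equilibrium that is not pure.
\end{example}

For linear valuations, the factor $2$ and proportionality still hold for the expected utilities in every mixed equilibrium of $\TP(0)$. Indeed, $s_j(c)$ is convex in $q_j$, so \eqref{eq:ne} holds with $\E q$ and $\E u(x)$ in place of $q$ and $u(x)$, and the proofs go through with expected prices. For general concave valuations the factor can fail, as a variant of an example in~\cite{CST} shows. With two unit budgets, a player of constant utility $1$ who bids everything on a uniformly random good holds an opponent with valuation $\min_jx_j$ to utility $1/(m+1)$.

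Second, the fee threshold appears in~\cite{BGM} both as $\epsilon/m^2$ and as $\epsilon^2/m$, each together with $\Delta<1/m$. Theorem~\ref{thm:leontief} covers the first for every $\epsilon$. It covers the second for $\epsilon\le0.6$, since then $\gamma\le1/(1-\epsilon^2)\le1+\epsilon$. The second fails for $\epsilon=1$.

\begin{example}
Take four unit budgets and $\Delta=1/(m+1)$. Two players have valuation $x_1$ and bid everything on good $1$. The other two have valuation $\min_jx_j$, and bid $2\Delta$ on good $1$ and $\Delta$ on every other good. They cannot bid more on good $1$ without losing another good, so this is an equilibrium. Their utility is $1/(m+3)$, so the NSW tends to $0$ as $m$ grows, while the equal split has NSW $1/4$.
\end{example}

\appendix
\section{Trading Post: The Exact Price of Anarchy}\label{app}

\begin{theorem}
The price of anarchy of $\TP(0)$ for concave valuations is
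\[
C=\sup_{0<a\le2}\,(a-a^2/4)^{-a}=1.512\ldots
\]
The same holds for linear valuations with equal budgets and perfect competition.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Fix a pure equilibrium, a player and a bundle $y$. Let $t>\max\{\frac12,\,p\cdot y/B\}$, $a=1/t$ and $\theta=a-a^2/4\in(0,1)$. Put $c_j=ap_jy_j+\eta$, with $\eta>0$ so small that $\sum_jc_j\le B$, and consider the bids $b+\tau(c-b)$ for $0<\tau\le1$. If $q_j=0$, they win all of good $j$. Otherwise the derivative of the share at $\tau=0$ is
\[
\Bigl(\frac{c_j}{p_j}-x_j\Bigr)(1-x_j)>(ay_j-x_j)(1-x_j)
=ay_j-\frac{a^2y_j^2}4-x_j+\Bigl(x_j-\frac{ay_j}2\Bigr)^2\ge\theta y_j-x_j.
\]
For small $\tau>0$ the new bundle thus dominates $(1-\tau)x+\tau\theta y$. By \eqref{eq:ne}, concavity and \eqref{eq:scale},
\[
u(y)\le u(x)/\theta\le C^{\,t}u(x).
\]
If $p\cdot y/B\ge\frac12$, let $t\downarrow p\cdot y/B$. Otherwise let $t\downarrow\frac12$, so that $\theta\to1$ and $u(y)\le u(x)$. In both cases $u(y)\le C^{\,p\cdot y/B}u(x)$. Hence every allocation $(y_i)$ satisfies
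\[
\NSW(y)\le C^{\sum_ip\cdot y_i/\TB}\,\NSW(x)\le C\,\NSW(x).
\]

\emph{Lower bound.} For $1\le a\le2$, Bernoulli's inequality gives $(a-a^2/4)^a\ge1-a(1-a/2)^2\ge3/4$, while $a=\frac12$ shows that $C\ge4/\sqrt7>4/3$. So it suffices to consider $0<a<1$.

Take $n$ players with unit budgets and $n$ goods, with $n$ large, and let $k=\lfloor an\rfloor$. Call the first $k$ goods \emph{common}. Much as in the lower bound of~\cite{BGM}, each player $i>k$ holds good $i$ cheaply and spends its money elsewhere: it values only good $i$, bids $1/n$ on it, and spreads the rest evenly over the common goods. Each player $i\le k$ bids $\frac12$ on good $i$ and spreads $\frac12$ evenly over the other common goods. The common goods have equal price $P$, and $P\to1/a$ as $n\to\infty$.

Let $(x_i)$ be the resulting allocation. For $i\le k$, set $v_{ij}=1/(1-x_{ij})$ on the common goods and $v_{ij}=1/(nP)$ on the others. Perfect competition holds. A player $i\le k$ has a concave payoff with marginal value $1/P$ on every good, and a player $i>k$ has its maximum utility. So the bids form an equilibrium.

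Compare it with the allocation that gives good $i$ to player $i$. The players $i>k$ are indifferent. For $i\le k$, let $z=x_{ii}=1/(2P)\to a/2$. This player has a share $z/(k-1)$ of each other common good, so
\[
\frac{u_i(x_i)}{v_{ii}}=z+\frac{z(1-z)}{1-z/(k-1)}\ \longrightarrow\ a-\frac{a^2}4.
\]
Since $k/n\to a$, the ratio of the two NSW values tends to $(a-a^2/4)^{-a}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPW} G. Aggarwal, M. Mertzanidis, A. Psomas, and D. Wang. Mechanism design with delegated bidding. arXiv:2409.19087, 2024.

\bibitem{BGM} S. Br\^anzei, V. Gkatzelis, and R. Mehta. Nash social welfare approximation for strategic agents. In \emph{EC}, 611--628, 2017. arXiv:1607.01569. Journal version: \emph{Operations Research} 70, 402--415, 2022.

\bibitem{CV} I. Caragiannis and A. A. Voudouris. Welfare guarantees for proportional allocations. arXiv:1402.3447, 2014.

\bibitem{CST} G. Christodoulou, A. Sgouritsa, and B. Tang. On the efficiency of the proportional allocation mechanism for divisible resources. arXiv:1507.07011, 2015.

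\bibitem{Debreu} G. Debreu. A social equilibrium existence theorem. \emph{PNAS} 38, 886--893, 1952.

\bibitem{Fan} K. Fan. Fixed-point and minimax theorems in locally convex topological linear spaces. \emph{PNAS} 38, 121--126, 1952.

\bibitem{FLZ} M. Feldman, K. Lai, and L. Zhang. The proportional-share allocation market for computational resources. \emph{IEEE Trans. Parallel Distrib. Syst.} 20(8), 2009.

\bibitem{GTV} J. Garg, Y. Tao, and L. A. V\'egh. Approximating competitive equilibrium by Nash welfare. In \emph{SODA}, 2025. arXiv:2402.09994.

\bibitem{Glicksberg} I. L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. Amer. Math. Soc.} 3, 170--174, 1952.

\bibitem{JT} R. Johari and J. N. Tsitsiklis. Efficiency loss in a network resource allocation game. \emph{Math. Oper. Res.} 29(3), 407--435, 2004.

\bibitem{Nash} J. Nash. The bargaining problem. \emph{Econometrica} 18(2), 155--162, 1950.

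\bibitem{Plaut} B. Plaut. Optimal Nash equilibria for bandwidth allocation. arXiv:1904.03322, 2019.

\bibitem{SS} L. Shapley and M. Shubik. Trade using one commodity as a means of payment. \emph{J. Political Economy} 85(5), 937--968, 1977.

\bibitem{Zhang} L. Zhang. The efficiency and fairness of a fixed budget resource allocation game. In \emph{ICALP}, 2005.

\end{thebibliography}

\end{document}
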